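\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemm}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}

\newcommand{\ACT}{\mathrm{ACT}_\omega}
\newcommand{\eACT}{{!}\ACT}
\newcommand{\Lo}{\mathbf{L}}
\newcommand{\Lmin}{\mathbf{L}_{\min}}
\newcommand{\Lmax}{\mathbf{L}_{\max}}
\newcommand{\bs}{\mathbin{\backslash}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\any}{\mathrm{any}}
\newcommand{\term}{\mathrm{term}}
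\newcommand{\dv}{\mathrm{div}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\lgg}{\mathsf{g}}
\newcommand{\ltt}{\mathsf{t}}
\newcommand{\lend}{\mathsf{e}}
\newcommand{\ld}{\mathsf{d}}

\begin{document}

\title{A Trichotomy for Infinitary Action Logic with Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of every fragment of infinitary action logic with exponentiation that contains Kleene star and at least one of the three Lambek connectives (product and the two divisions). Such a fragment is $\Pi^1_1$-complete, with closure ordinal $\omega_1^{\mathrm{CK}}$, if one of its modalities allows contraction. It is decidable if it lies within the language of Kleene algebra. In all other cases it is $\Pi^0_1$-complete. The same classification holds for the commutative calculus, and for local in place of non-local contraction. In the presence of a division, one propositional variable suffices for the lower bounds. As a consequence of the construction, the equational theory of Kleene lattices, whose decidability was an open problem, is $\Sigma^0_1$-complete, and that of $*$-continuous Kleene lattices is $\Pi^0_1$-complete.
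\end{abstract}

\section{Introduction}

The \emph{Lambek calculus}~\cite{Lam} describes syntactic types by three operations on languages: product and two divisions. One seldom needs all three. A transitive verb has the product-free type $(NP \bs S)/NP$, and a single division suffices for every context-free language without the empty word~\cite{BGS}. Regular expressions make the opposite choice, using product, union and Kleene star but no division. So for each extension of the Lambek calculus one wants to know which connectives are responsible for its complexity.

Adding the lattice operations and Kleene star, the latter governed by an $\omega$-rule, gives \emph{infinitary action logic} $\ACT$. It is $\Pi^0_1$-complete by results of Buszkowski~\cite{Bus07} and Palka~\cite{Pal}. Kuznetsov and Speranski~\cite{KS} extended it with subexponential modalities~\cite{KKNS}. They proved that the resulting system $\eACT$ is $\Pi^1_1$-complete, with closure ordinal $\omega_1^{\mathrm{CK}}$, if some modality allows non-local contraction. Otherwise it remains $\Pi^0_1$-complete, with closure ordinal at most $\omega^\omega$.

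This picture has since been refined. Pshenitsyn~\cite{Psh} showed that the bound $\omega^\omega$ is attained already by $\ACT$. Kuznetsov, Pshenitsyn and Speranski~\cite{KPS} proved that forbidding stars under the exponential gives a $\Sigma^0_{\omega^\omega}$-complete problem. Less is known about removing connectives. Kuznetsov proved $\Pi^0_1$-hardness without additives, using product and both divisions~\cite{KuzL}, and in the commutative case, using additives~\cite{KuzC}. The $\Pi^1_1$ lower bound of~\cite{KS} comes from reasoning from hypotheses in $*$-continuous Kleene algebras~\cite{Koz02}; see~\cite{DKPP} for restricted hypotheses and~\cite{KuzI} for the commutative case. It uses the operations of Kleene algebra, a division to internalise the hypotheses, and non-local contraction to move them. Without divisions, even the decidability of \emph{Kleene lattices} (Kleene algebras with a meet~\cite{KozA}) has been open. It is considered plausible in~\cite{KuzU}, in view of positive results for distributive classes.

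We show that the two complexity levels of~\cite{KS} already appear in very small fragments, and that Kleene algebra is the only exception. In particular, star, one modality with local contraction, and any one Lambek connective give $\Pi^1_1$-completeness.

All our lower bounds come from one encoding of counter machines, in which counters are represented by words that only grow and the $\omega$-rule is used to audit each step. It builds on several earlier ideas. Checking a step on a side branch of a derivation goes back to Lincoln et al.~\cite{LMSS} and is combined with Kleene star in~\cite{KuzC}. Alternating computations are encoded by Kleene algebra hypotheses in~\cite{DKPP}. Categorial grammars and the removal of unions under a star are used as in~\cite{Bus07}. Our choice formulae do the job that Safiullin's construction~\cite{Saf} does in~\cite{KuzL}. One-variable substitutions for star-free linear logic appear in~\cite{Kan}, and the passage to non-$*$-continuous algebras by effective inseparability follows~\cite{KuzU,KuzC}. For local contraction in the star-free Lambek calculus, see~\cite{Val}.

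\section{The calculus and its fragments}

We recall $\eACT$ from~\cite{KS}, writing $\bs$ and $/$ for the divisions. A \emph{subexponential signature} is a finite preordered set of labels with three upward closed subsets $\mathcal W,\Cc,\mathcal E$ such that $\mathcal W\cap\Cc\subseteq\mathcal E$. Formulae are built from variables $p_1,p_2,\ldots$ and constants $\Z,\U$ by $\otimes,\bs,/,\oplus,\with,{}^*$ and a modality ${!}^s$ for each label $s$. Antecedents are finite, possibly empty, sequences of formulae, and $A^n$ denotes $n$ copies of $A$. The rules are the axiom $A\vdash A$, cut, the usual rules for $\Z,\U,\oplus$, the rules
\begin{gather*}
\frac{\Pi\vdash A\quad \Gamma,B,\Delta\vdash C}{\Gamma,\Pi,A\bs B,\Delta\vdash C}\qquad
\frac{A,\Pi\vdash B}{\Pi\vdash A\bs B}\qquad
\frac{\Gamma,A,B,\Delta\vdash C}{\Gamma,A\otimes B,\Delta\vdash C}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\\[4pt]
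\frac{\Gamma,A_i,\Delta\vdash C}{\Gamma,A_1\with A_2,\Delta\vdash C}\qquad
\frac{\Pi\vdash A_1\quad\Pi\vdash A_2}{\Pi\vdash A_1\with A_2}\qquad
\frac{(\Gamma,A^n,\Delta\vdash C)_{n\in\NN}}{\Gamma,A^*,\Delta\vdash C}\qquad
\frac{\Pi_1\vdash A\ \ldots\ \Pi_n\vdash A}{\Pi_1,\ldots,\Pi_n\vdash A^*}
\end{gather*}
(in the last one $n\geqslant0$ and each $\Pi_i$ is non-empty), the mirror rules for $/$, and \emph{dereliction} and \emph{promotion}:
\[
\frac{\Gamma,A,\Delta\vdash C}{\Gamma,{!}^sA,\Delta\vdash C}\qquad\qquad
\frac{{!}^{s_1}A_1,\ldots,{!}^{s_n}A_n\vdash B}{{!}^{s_1}A_1,\ldots,{!}^{s_n}A_n\vdash{!}^sB}\ \ (\text{all } s_i\succcurlyeq s).
\]
In addition, a formula ${!}^sA$ in the antecedent admits weakening if $s\in\mathcal W$, permutation if $s\in\mathcal E$, and non-local contraction if $s\in\Cc$. Non-local contraction deletes either one of two occurrences of ${!}^sA$ in the premise. \emph{Local contraction} is the special case where the two occurrences are adjacent. Derivations are well-founded trees. The \emph{commutative version} of $\eACT$ allows arbitrary permutations of antecedents.

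Let $F$ be a set of connectives, with constants and modalities counted as connectives. An \emph{$F$-sequent} uses only connectives from $F$, and $\Lo(F)$ denotes the set of $F$-sequents derivable in a calculus $\Lo$. The \emph{immediate derivability operator} adds to a set of sequents everything obtainable from it by one rule application. Its \emph{closure ordinal} is the stage at which its iteration from $\varnothing$ stabilises.

\begin{Th}\label{main}
Let $\Lo$ be $\eACT$ or its commutative version, over any subexponential signature. Let $F$ contain ${}^*$ and at least one of $\otimes,\bs,/$.
\begin{enumerate}
\item If $F$ contains ${!}^c$ for some $c\in\Cc$, then $\Lo(F)$ is $\Pi^1_1$-complete. The immediate derivability operator on $F$-sequents, with or without cut, has closure ordinal $\omega_1^{\mathrm{CK}}$.
\item If $F\subseteq\{\otimes,\oplus,\Z,\U,{}^*\}$, then $\Lo(F)$ is decidable.
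\item In all other cases $\Lo(F)$ is $\Pi^0_1$-complete.
\end{enumerate}
If $F$ contains a division, the lower bounds hold for sequents in one variable. All of this remains true if non-local contraction is replaced by local contraction.
\end{Th}

To handle all these calculi at once, we place them between two extremes.
\begin{itemize}
\item $\Lmin$ is the non-commutative cut-free calculus whose only modal rules are dereliction and, for labels in $\Cc$, local contraction.
\item $\Lmax$ is the commutative calculus with cut in which every modality admits all structural rules and promotion has no side condition.
\end{itemize}
A computable sequence of sequents $(s_n)$ \emph{encodes} a set $\mathcal A\subseteq\NN$ if $s_n$ is derivable in $\Lmin$ for $n\in\mathcal A$ and is not derivable in $\Lmax$ for $n\notin\mathcal A$. In that case $\mathcal A$ is $m$-reducible to derivability in every calculus between the two.

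Section~\ref{machinery} collects standard tools, and Section~\ref{audit} describes the encoding of machines by words. Sections~\ref{product} and~\ref{division} implement it with product and with a division. Section~\ref{complexity} proves Theorem~\ref{main} and treats Kleene lattices.

\section{Some computational and semantic machinery}\label{machinery}

\subsection{Counter machines with unbounded choice}

A \emph{machine} has states $0,\ldots,m-1$, counters $1,\ldots,k$ holding natural numbers, and finitely many \emph{transitions} $\tau=(q,\mathit{op},q')$. The operation $\mathit{op}$ is one of $\inc_j,\dec_j,\zero_j,\any_j$. The first two change counter $j$ by one, $\zero_j$ changes nothing, and $\any_j$ adds an arbitrary natural number to counter $j$. The transition is \emph{enabled} in a configuration if the state is $q$ and, in addition, counter $j$ is positive for $\dec_j$ and zero for $\zero_j$.

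No transition leaves the \emph{halting state} $h\neq0$. In every configuration with another state exactly one transition is enabled. On input $n$ the machine starts in state $0$, with $n$ in the first counter and zeros in the others. A \emph{run} is a computation that is infinite or ends in $h$. The input $n$ is \emph{terminating} if all runs on $n$ are finite, and \emph{diverging} if all are infinite.

\begin{Lemm}\label{machines}
For some machine the set of terminating inputs is $\Pi^1_1$-hard. For some machine the set of diverging inputs is $\Pi^0_1$-hard.
\end{Lemm}

\begin{proof}
Machines without $\any_j$ compute all partial computable functions~\cite{Min}, which gives the second claim. For the first, write a $\Pi^1_1$-complete set as
$\{n\mid \forall f\in\NN^\NN\,\exists l\; Q(n,f(0),\ldots,f(l-1))\}$
with $Q$ decidable~\cite{Rog}. The machine stores the code of a finite sequence, initially empty. It halts if $Q$ holds of $n$ and this sequence. Otherwise it extends the sequence by a number obtained from $\any_j$, and repeats.
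\end{proof}

\subsection{Phase models}

We use a form of Girard's phase semantics~\cite{Gir}. Let $M$ be a commutative monoid with unit $\varepsilon$. Let $\cl$ be a closure operator on subsets of $M$ such that $\cl(X)\,\cl(Y)\subseteq\cl(XY)$. Interpret variables by closed sets, and put
\begin{gather*}
\sem{A\otimes B}=\cl(\sem A\sem B),\qquad \sem{A\bs B}=\sem{B/A}=\{y\mid\sem A\,y\subseteq\sem B\},\\
\sem{A\with B}=\sem A\cap\sem B,\qquad\sem{A\oplus B}=\cl(\sem A\cup\sem B),\qquad
\sem\U=\cl\{\varepsilon\},\qquad\sem\Z=\cl\,\varnothing,\\
\sem{A^*}=\cl\Bigl(\bigcup\nolimits_n\sem A^n\Bigr),\qquad\sem{{!}^sA}=\cl(\sem A\cap\{\varepsilon\}).
\end{gather*}
A sequent $A_1,\ldots,A_n\vdash B$ is \emph{true} if $\sem{A_1}\cdots\sem{A_n}\subseteq\sem B$.

Every sequent derivable in $\Lmax$ is true. Indeed, the closed sets form a complete commutative residuated lattice, which accounts for the non-modal rules. The value of ${!}^sA$ is $\sem\U$ if $\varepsilon\in\sem A$ and $\sem\Z$ otherwise, which validates dereliction, weakening and contraction. In a promotion, either some formula of the antecedent has value $\sem\Z$, or all have value $\sem\U$. In the latter case the premise gives $\varepsilon\in\sem B$.

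We need two closure operators: the identity and, for $Z\subseteq M$,
\[
\cl_Z(X)=\{y\mid\text{for every $z$ with $yz\in Z$ there is $x\in X$ with $xz\in Z$}\}.
\]
This is Girard's $X^{\perp\perp}$ for $\bot=M\setminus Z$. Directly from the definition,
\begin{align}
X\cap Z=\varnothing\ &\Longrightarrow\ \cl_Z(X)\cap Z=\varnothing,\label{avoid}\\
\varepsilon\in\cl_Z(X)\ &\Longleftrightarrow\ \text{for every $z\in Z$ there is $x\in X$ with $xz\in Z$}.\label{unit}
\end{align}

\section{Audited computations}\label{audit}

Think of a derivation as a strategy for a prover whose opponent selects premises of the $\omega$-rule. The prover announces transitions, and the opponent attaches a number to each. The number $1$ lets the computation continue, $0$ demands evidence that the transition was enabled, and a larger number concedes. A demand thus shows up as a \emph{shortage} of letters. The opponent can increase this shortage at every later move, so the prover cannot postpone his answer.

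Fix a machine. The alphabet $\Omega$ consists of a \emph{tick} $\ltt$, letters $\lx_1,\ldots,\lx_k$, and two letters $\tau,\lgg_\tau$ for each transition $\tau$. A \emph{block} is a word $\tau\lgg_\tau^i$, and $i$ is its \emph{mark}. A \emph{response to $\tau$} is a block $\tau\lgg_\tau^i$ followed by
\begin{itemize}
\item $\lx_j$, if the operation of $\tau$ is $\inc_j$;
\item any number of letters $\lx_j$, if it is $\any_j$;
\item nothing, if it is $\dec_j$ or $\zero_j$.
\end{itemize}
A word is \emph{well-formed} if it is a concatenation of blocks, ticks and letters $\lx_j$.

Write $|w|_a$ for the number of letters $a$ in $w$, and $[w]$ for the multiset of letters of $w$ (its Parikh image). Multisets are written multiplicatively. The following quantities depend only on $[w]$:
\begin{align*}
\st(w)&=\sum_{\tau=(q,\mathit{op},q')}|w|_\tau\,(q'-q)\ \bmod m, &
\val_j(w)&=|w|_{\lx_j}-\sum_{\tau\text{ with }\dec_j}|w|_\tau,\\
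\len(w)&=\sum\nolimits_\tau|w|_\tau, &
\df_\tau(w)&=|w|_\tau-|w|_{\lgg_\tau}.
\end{align*}
For $\mu\in\{\term,\dv\}$, let $L_\mu$ consist of the well-formed words $w$ that satisfy one of the following conditions.
\begin{itemize}
\item[(W1)] All marks are positive, and some mark is at least $2$.
\item[(W2)] One block has mark $0$, and all the others have mark $1$. If $(q,\mathit{op},q')$ is the transition of that block, then $\st(w)=q'$. Moreover, $\val_j(w)\geqslant0$ if $\mathit{op}=\dec_j$, and $\val_j(w)=0$ if $\mathit{op}=\zero_j$.
\item[(W3)] All marks are $1$. Moreover, $\st(w)=h$ if $\mu=\term$, and $\len(w)\geqslant|w|_\ltt$ if $\mu=\dv$.
\end{itemize}
Each $L_\mu$ is context-free: it is a finite union of languages, each given by a regular condition and at most one comparison of two letter counts.

Consider a finite computation on input $n$. A \emph{record} of it is a well-formed word obtained by arranging, in any order, the following blocks and letters: $n$ letters $\lx_1$, any number of ticks, and the blocks and letters of one response for each step. The response for an $\any_j$-step has as many letters $\lx_j$ as that step added. The marks of all steps, except possibly the last, must be $1$.

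\begin{Lemm}\label{record}
If $w$ is a record, then $\st(w)$ and the $\val_j(w)$ are the state and the counter values reached by the computation. If the mark of the last step is not $1$, then $w$ satisfies \textup{(W1)} or \textup{(W2)}.
\end{Lemm}

\begin{proof}
The sum defining $\st(w)$ telescopes, and $\val_j(w)$ counts increments minus decrements. The second claim follows, since the last transition was enabled.
\end{proof}

The next lemma gives the opponent's strategy. It does not depend on the order of letters.

\begin{Lemm}\label{safe}
For each run $\rho$ on input $n$ there is a set $S$ of multisets over $\Omega$ such that:
\begin{enumerate}
\item $\lx_1^n\in S$, and $v\in S$ implies $v\ltt\in S$;
\item for each $v\in S$ and each transition $\tau$, there is a response $u$ to $\tau$ with $v[u]\in S$;
\item if $\rho$ is infinite, then $[w]\notin S$ for all $w\in L_\term$;
\item if $\rho$ has fewer than $N$ steps, then $[w]\notin S$ for all $w\in L_\dv$ with $|w|_\ltt=N$.
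\end{enumerate}
\end{Lemm}

\begin{proof}
Let $v_l$ be the Parikh image of a tick-free record, with all marks $1$, of the first $l$ steps of $\rho$. Let $S$ consist of the following multisets, with any number of ticks added:
\begin{itemize}
\item[(a)] the multisets $v_l$;
\item[(b)] the multisets $v_l[u]$, where $u$ is a response with mark $0$ to a transition that is not enabled after $l$ steps of $\rho$;
\item[(c)] all $v$ such that $\df_\tau(v)\geqslant0$ for every $\tau$ and $\sum_\tau\df_\tau(v)\geqslant2$.
\end{itemize}
Item~1 is clear. For item~2, suppose first that $v$ is $v_l$ with ticks added and $\tau$ is enabled after $l$ steps. Then $\tau$ is the next transition of $\rho$, and we choose the response leading to $v_{l+1}$. In all other cases a response with mark $0$ leads to a multiset of kind (b) or (c).

Now let $w\in L_\mu$ and $[w]\in S$. Condition (W1) would make some $\df_\tau(w)$ negative, which never happens in $S$.

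Suppose (W2) holds, with $\tau=(q,\mathit{op},q')$ marked $0$. Then $\df_\tau(w)=1$ and all other deficits are $0$. So $[w]$ is of kind (b), for this $\tau$ and some $l$. If $q_l$ is the state after $l$ steps, then $q'=\st(w)\equiv q_l+q'-q\pmod m$, whence $q_l=q$. The condition on $\val_j(w)$ says that after $l$ steps counter $j$ is positive if $\mathit{op}=\dec_j$, and zero if $\mathit{op}=\zero_j$. Thus $\tau$ is enabled, a contradiction.

Hence (W3) holds, and $[w]$ is some $v_l$ with ticks added. If $\mu=\term$, then $\rho$ reaches $h$. If $\mu=\dv$, then $\rho$ has at least $l=\len(w)\geqslant|w|_\ltt$ steps. This proves items~3 and~4.
\end{proof}

\section{Fragments with product}\label{product}

Without divisions, our succedent will be a regular expression, which cannot compare counts. We therefore let the prover put each decrement next to the letter that it cancels.

Regard the letters of $\Omega$ and two new letters $\lend,\ld$ as variables. Throughout this section $\Box A$ stands either for ${!}^sA$, with a fixed label $s$, or for $A\with\ld$. Define, in this order:
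\begin{align*}
B_\tau&=\tau\otimes\lgg_\tau^* &&\text{if $\tau$ has operation $\dec_j$ or $\zero_j$};\\
X_j&=\lx_j\otimes\Box B_{\tau_1}\otimes\cdots\otimes\Box B_{\tau_l} &&\text{where $\tau_1,\ldots,\tau_l$ are all the $\dec_j$-transitions};\\
B_\tau&=\tau\otimes\lgg_\tau^*\otimes X_j &&\text{if $\tau$ has operation $\inc_j$};\\
B_\tau&=\tau\otimes\lgg_\tau^*\otimes X_j^* &&\text{if $\tau$ has operation $\any_j$}.
\end{align*}
Call $\Box B_\tau$ the \emph{slot} of $\tau$. Let $P$ list the slots of all transitions other than decrements. The \emph{cell} $H$ is the product of $\ltt$ and the members of $P$, in this order.

Let $L'_\mu$ be defined like $L_\mu$, with the following replacements:
\begin{itemize}
\item ``$\val_j(w)\geqslant0$'' becomes ``every $\dec_j$-block is immediately preceded by $\lx_j$'';
\item ``$\val_j(w)=0$'' becomes the same condition together with ``every $\lx_j$ is immediately followed by a $\dec_j$-block'';
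\item ``$\len(w)\geqslant|w|_\ltt$'' becomes ``every tick is immediately followed by a block''.
\end{itemize}
Then $L'_\mu$ is a non-empty regular subset of $L_\mu$.

Now treat slots as extra letters. A \emph{board} is a word $u\lend$, where $u$ consists of slots and letters of $\Omega$. Its \emph{erasure} is $u$ with the slots deleted. The set $L''_\mu$ of boards with erasure in $L'_\mu$ is regular.

\begin{Lemm}
The language $(L''_\mu)^*$ is denoted by an expression $R_\mu$ built from letters and slots by $\otimes$ and ${}^*$ only. For each $b\in L''_\mu$, the sequent $b\vdash R_\mu$ is derivable in $\Lmin$.
\end{Lemm}

\begin{proof}
Every regular language is a finite union of languages that are either $\{\varepsilon\}$ or denoted by such expressions. This follows by induction from distributivity and the identity
\[
(E_1\cup\cdots\cup E_l)^*=(E_1^*\cdots E_l^*)^*.
\]
Apply this to $L''_\mu$, which is non-empty and omits $\varepsilon$, and use the identity once more. For the second claim, any word in the language of an expression derives that expression by axioms and the right rules for $\otimes$ and ${}^*$.
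\end{proof}

\begin{Prop}\label{prodprop}
If $\Box={!}^c$ with $c\in\Cc$, then the sequents
\begin{equation}\label{pt}
X_1^n,\,P,\,\lend\vdash R_\term
\end{equation}
encode the set of terminating inputs. For every choice of $\Box$, the sequents
\begin{equation}\label{pd}
X_1^n,\,H^*,\,\lend\vdash R_\dv
\end{equation}
encode the set of diverging inputs.
\end{Prop}

\begin{proof}
\emph{Derivability.} We build a derivation upwards. In \eqref{pd}, first apply the $\omega$-rule to $H^*$ and consider the premise with $N$ cells. In both cases, decomposing products then turns the antecedent into a board.

To \emph{play} a slot $\Box B_\tau$ means to replace it by $B_\tau$, using dereliction or the left rule for $\with$, and to decompose $B_\tau$ by the left rules for $\otimes$ and ${}^*$. This gives one new board for each response to $\tau$. In it the slot is replaced by that response, and each new $\lx_j$ is followed by its own slots. Call an occurrence of $\lx_j$, or of a cell, \emph{free} if none of its slots has been played.

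We follow the machine, keeping the erasure a record of the current computation. Let $\tau$ be the enabled transition.
\begin{itemize}
\item If $\tau$ has operation $\dec_j$, play the slot of $\tau$ belonging to a free $\lx_j$. One exists, since the number of free $\lx_j$ equals the value of counter $j$.
\item Otherwise, in \eqref{pt}, duplicate the slot of $\tau$ in $P$ by local contraction and play one copy. In \eqref{pd}, play the slot of $\tau$ in a free cell.
\end{itemize}
We stop as soon as a mark other than $1$ appears. We also stop in \eqref{pt} when $h$ is reached, and in \eqref{pd} when no cell is free. In \eqref{pd} an enabled transition always exists, since $n$ is diverging.

No slot lies inside a block, so erasures stay well-formed. In the erasure, each $\dec_j$-block immediately follows an $\lx_j$, and each $\lx_j$ that is not free is immediately followed by a $\dec_j$-block. Likewise, the tick of a cell that is not free is immediately followed by a block. By Lemma~\ref{record}, every board at which we stop lies in $L''_\mu$, and so derives $R_\mu$.

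The resulting tree has no infinite branch. In \eqref{pt} this holds because $n$ is terminating. In \eqref{pd} a branch has at most $N$ moves other than decrements, and decrements alone cannot go on forever.

\smallskip
\emph{Non-derivability.} For \eqref{pt}, let $\rho$ be an infinite run on $n$ and put $N=0$. For \eqref{pd}, let $\rho$ be a finite run on $n$ and let $N$ exceed its length. Take $S$ from Lemma~\ref{safe}. Let $M$ be the monoid of finite multisets over $\Omega\cup\{\lend\}$, and put
\[
Z=\{v\lend\mid v\in S,\ |v|_\ltt=N\},\qquad\cl=\cl_Z.
\]
Set $\sem\ld=\cl\{\varepsilon\}$, and $\sem a=\cl\{a\}$ for the other letters $a$.

We claim that every slot has value $\cl\{\varepsilon\}$. If $\tau$ has operation $\dec_j$ or $\zero_j$, then
\begin{equation}\label{resp}
\sem{B_\tau}=\cl\{[u]\mid u\text{ is a response to }\tau\}.
\end{equation}
By \eqref{unit} and Lemma~\ref{safe}(2), this set contains $\varepsilon$. So $\sem{\Box B_\tau}=\cl\{\varepsilon\}$ under either reading of $\Box$. It follows that $\sem{X_j}=\cl\{\lx_j\}$. Hence \eqref{resp} holds for the remaining transitions as well, and the same argument proves the claim for them.

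By induction on expressions, $\sem{R_\mu}$ is now the closure of the set of Parikh images of words in $(L'_\mu\lend)^*$. Elements of $Z$ contain exactly one $\lend$, so this set is disjoint from $Z$ by Lemma~\ref{safe}(3,4). By \eqref{avoid}, so is $\sem{R_\mu}$. But the value of the antecedent contains $\lx_1^n\ltt^N\lend$, which belongs to $Z$. Thus the sequent is false in this model.
\end{proof}

\section{Fragments with a division}\label{division}

For $\Pi=A_1,\ldots,A_l$, write $\Pi\bs B$ for $A_l\bs(\cdots\bs(A_1\bs B))$. In $\Lmin$, the sequent $\Gamma\vdash\Pi\bs B$ follows from $\Pi,\Gamma\vdash B$. Also, $\Gamma_1,\ldots,\Gamma_l,\Pi\bs B\vdash B$ follows from the sequents $\Gamma_i\vdash A_i$.

\subsection{Goal-directed derivations}

Define \emph{clauses} $D$ and \emph{goals} $A$ as follows, where $q$ is a variable and $l\geqslant0$:
\[
D::=(A_1,\ldots,A_l)\bs q,\qquad\qquad A::=q\ \mid\ D\bs A\ \mid\ D^*\bs A\ \mid\ A^*.
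\]
The clause shown has \emph{head} $q$ and \emph{arguments} $A_i$. Given a set $\Pc$ of clauses, let $\Vdash_\Pc$ be the least relation between finite \emph{multisets} of clauses and goals that is closed under the following rules.
\begin{itemize}
\item[(R1)] If $\Gamma,D\Vdash A$, then $\Gamma\Vdash D\bs A$.
\item[(R2)] If $\Gamma,D^i\Vdash A$ for all $i\in\NN$, then $\Gamma\Vdash D^*\bs A$.
\item[(R3)] If $\Gamma_i\Vdash A$ for $i=1,\ldots,l$, where $l\geqslant0$, then $\Gamma_1,\ldots,\Gamma_l\Vdash A^*$.
\item[(R4)] If $D=(A_1,\ldots,A_l)\bs q$ and $\Gamma_i\Vdash A_i$ for all $i$, then $\Gamma_1,\ldots,\Gamma_l,D\Vdash q$. If moreover $D\in\Pc$, then also $\Gamma_1,\ldots,\Gamma_l\Vdash q$.
\end{itemize}
The \emph{rank} of a statement $\Gamma\Vdash A$ is the stage at which it enters this inductive definition. For each statement we fix a rule application deriving it from statements of smaller rank. If this is an application of (R4), we call $D$ the \emph{active} clause. These are goal-directed proofs in the style of~\cite{HM}, and the next proof is a canonical model argument as in~\cite{Bus86}.

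\begin{Lemm}\label{canon}
Let $\Gamma$ consist of clauses, let $G$ be a clause, and let $A$ be a goal. If $\Gamma,{!}^sG\vdash A$ is derivable in $\Lmax$, then $\Gamma\Vdash_{\{G\}}A$. If $\Gamma,G^*\vdash A$ is derivable in $\Lmax$, then $\Gamma,G^N\Vdash_\varnothing A$ for every $N$.
\end{Lemm}

\begin{proof}
Fix $\Pc$. Take the monoid of finite multisets of clauses with the identity closure, and put $\sem q=\{\Delta\mid\Delta\Vdash_\Pc q\}$. By simultaneous induction on formulae:
\begin{itemize}
\item $D\in\sem D$ for every clause $D$, and $\varepsilon\in\sem D$ if $D\in\Pc$;
\item $\Delta\in\sem A$ implies $\Delta\Vdash_\Pc A$ for every goal $A$.
\end{itemize}
The first assertion follows from (R4) and the second assertion for the arguments of $D$. The second holds by definition for variables. For compound goals it follows from (R1)--(R3), using $D\in\sem D$ and $D^i\in\sem{D^*}$. Now apply soundness, with $\Pc=\{G\}$ or $\Pc=\varnothing$.
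\end{proof}

\subsection{Reduction to one variable}

Let $p$ be a variable. For $j\geqslant1$ put
\[
T_j=p^{j+1}\bs p,\qquad\sigma(p_j)=(T_j,T_j)\bs p.
\]
The substitution $\sigma$ maps goals to goals. It maps the clause $(A_1,\ldots,A_l)\bs p_j$ to the clause $(T_j,T_j,\sigma A_1,\ldots,\sigma A_l)\bs p$. We call clauses of the latter form \emph{translated}; they differ from $p$ and from every $T_i$.

\begin{Lemm}\label{onevar}
If $\sigma\Gamma\Vdash_{\sigma\Pc}\sigma A$, then $\Gamma\Vdash_\Pc A$.
\end{Lemm}

\begin{proof}
Write $\Vdash$ for $\Vdash_{\sigma\Pc}$, and let $\Delta,\Delta'$ range over multisets of translated clauses.

(i) \emph{If $p^a,\Delta\Vdash p$, then $a=1$ and $\Delta$ is empty.} We use induction on rank. If the active clause is $p$, it is the whole multiset. Otherwise the active clause has an argument $T_j$, so $p^b,\Delta'\Vdash T_j$ for some part of the multiset. This comes from $p^{b+j+1},\Delta'\Vdash p$, contrary to the induction hypothesis. In particular, $p^b,\Delta'\Vdash T_j$ never holds.

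(ii) \emph{If $p^a,T_i,\Delta\Vdash p$, then $a=i+1$ and $\Delta$ is empty.} The active clause is not $p$, since $T_i$ is present. It is not translated, since one of its two arguments $T_j$ would receive a part without $T_i$. So it is $T_i$. By (i), each of its $i+1$ arguments receives exactly one $p$ and nothing else.

We now prove the lemma by induction on rank. For compound $A$ the last rule is one of (R1)--(R3), and the induction hypothesis applies directly. Let $A=p_i$, so that $T_i,T_i,\sigma\Gamma\Vdash p$ with smaller rank. The active clause is not $p$. It is not $T_i$, because one of the $i+1\geqslant2$ arguments of $T_i$ would receive only translated clauses, contrary to (i).

So the active clause is $\sigma D$, where $D=(A_1,\ldots,A_l)\bs p_j$ belongs to $\Gamma$ or to $\Pc$. By (i), each of its two arguments $T_j$ receives one $T_i$, together with some $\Delta$. Then $p^{j+1},T_i,\Delta\Vdash p$, so by (ii) we have $j=i$ and $\Delta$ is empty. The rest of $\sigma\Gamma$ is therefore distributed among $\sigma A_1,\ldots,\sigma A_l$. The induction hypothesis and (R4) give $\Gamma\Vdash_\Pc p_i$.
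\end{proof}

\subsection{Choice without additives}

Let $q$ be a variable. An \emph{option} for $q$ is a sequence of clauses and starred clauses, all with heads other than $q$, at least one of which is unstarred. An \emph{instance} of an option is obtained by replacing each member $D^*$ with some number of copies of $D$. For options $\Pi_1,\ldots,\Pi_l$, define the \emph{choice clause}
\[
\langle\Pi_1\mid\cdots\mid\Pi_l\rangle_q=\bigl((\Pi_1\bs q)^*,\ldots,(\Pi_l\bs q)^*\bigr)\bs q.
\]
For non-empty $\Gamma$, the following rule is derivable in $\Lmin$:
\begin{equation}\label{choice}
\frac{\Pi_i,\Gamma\vdash q}{\Gamma,\langle\Pi_1\mid\cdots\mid\Pi_l\rangle_q\vdash q}.
\end{equation}
Indeed, the premise gives $\Gamma\vdash(\Pi_i\bs q)^*$, and the other arguments are derived from the empty antecedent. The next lemma provides a converse.

\begin{Lemm}\label{choicelemma}
Let $\Qc$ be a set of choice clauses with head $q$ that includes all members of $\Pc$ with head $q$. Let $\Gamma$ consist of members of $\Qc$ and clauses with heads other than $q$, and let $K$ be a clause with head $q$. Suppose that $\Gamma,K\Vdash_\Pc q$ and that the active clause is not this occurrence of $K$.

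Then the active clause is some $C\in\Qc$, and $C$ has an option such that $\Gamma',\Pi',K\Vdash_\Pc q$, with smaller rank, for every instance $\Pi'$ of that option. Here $\Gamma'$ is $\Gamma$ without the active occurrence of $C$, or $\Gamma$ itself if $C$ was taken from $\Pc$.
\end{Lemm}

\begin{proof}
Whenever a choice clause is active, (R4) and (R3) split the remaining multiset into parts. By (R1) and (R2), for each part $\Delta$ there is an option such that $\Delta,\Pi'\Vdash q$, with smaller rank, for all its instances $\Pi'$.

Call a multiset \emph{bad} if it consists of members of $\Qc$ and at least one clause with a head other than $q$, all its members with head $q$ being in $\Qc$. No bad multiset $\Delta_0$ satisfies $\Delta_0\Vdash q$. Otherwise take one of least rank. Its active clause is in $\Qc$, there is at least one part $\Delta$, and $\Delta,\Pi'$ is a bad multiset of smaller rank.

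Now consider $\Gamma,K\Vdash q$. The active clause is in $\Qc$. A part $\Delta$ without $K$ would give a bad multiset $\Delta,\Pi'$ with $\Delta,\Pi'\Vdash q$. So there is exactly one part, namely $\Gamma',K$.
\end{proof}

\subsection{The encoding}

The language $L_\mu\lend$ is context-free and omits the empty word. By the mirror image of Greibach's normal form~\cite{Gre}, it has a grammar whose productions are of the form $Y\to Y_1\ldots Y_l\,a$, where $a$ is a letter, the $Y_i$ are non-terminals, and $l\geqslant0$. Let $Y_0$ be the start symbol. Regard the non-terminals as variables, and let $r_1,r_2$ be two further variables.

For a letter $a$, let $\Uc_a$ be the set of clauses $(Y_1,\ldots,Y_l)\bs Y$ for all productions $Y\to Y_1\ldots Y_l\,a$. It is non-empty, since by (W1) every letter occurs in $L_\mu\lend$. Put
\[
D_a=\langle U_1\mid\cdots\mid U_l\rangle_{r_2}\ \text{ where }\Uc_a=\{U_1,\ldots,U_l\},\qquad
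K_2=Y_0\bs r_2,\qquad K_1=(K_2\bs r_2)\bs r_1.
\]
For a word or multiset $w$, let $D(w)$ be obtained by replacing each letter $a$ with $D_a$.

\begin{Lemm}\label{grammar}
If $w\in L_\mu$, then $D(w\lend),K_1\vdash r_1$ is derivable in $\Lmin$.
\end{Lemm}

\begin{proof}
Let $w\lend=a_1\ldots a_l$. Induction on a parse tree gives $U_i\in\Uc_{a_i}$ such that $U_1,\ldots,U_l\vdash Y_0$ is derivable. Hence so is $U_1,\ldots,U_l,K_2\vdash r_2$. Applying \eqref{choice} to $U_1,\ldots,U_l$ in turn gives $K_2,D(w\lend)\vdash r_2$, and the claim follows.
\end{proof}

Let $\Pi_0$ be the option $D_\ltt$. For a transition $\tau$, let $\Pi_\tau$ be $D_\ltt,D_\tau,D_{\lgg_\tau}^*$, followed by $D_{\lx_j}$ if the operation is $\inc_j$ and by $D_{\lx_j}^*$ if it is $\any_j$. The instances of $\Pi_\tau$ are exactly the sequences $D(\ltt u)$ with $u$ a response to $\tau$. Let $G$ be the choice clause with head $r_1$ whose options are $\Pi_0$ and all the $\Pi_\tau$.

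\begin{Prop}\label{divprop}
For $\mu=\term$ and $c\in\Cc$, the images under $\sigma$ of the sequents
\begin{equation}\label{dt}
D(\lx_1^n\lend),\,K_1,\,{!}^cG\vdash r_1
\end{equation}
encode the set of terminating inputs. For $\mu=\dv$, the images under $\sigma$ of the sequents
\begin{equation}\label{dd}
D(\lx_1^n\lend),\,K_1,\,G^*\vdash r_1
\end{equation}
encode the set of diverging inputs.
\end{Prop}

\begin{proof}
\emph{Derivability.} Substitution preserves derivability, so we may ignore $\sigma$. Suppose the antecedent begins with $D(w\lend)$ and ends with $G$. Reading \eqref{choice} and the $\omega$-rule upwards, we can spend this $G$ in two ways. We can \emph{pass}, replacing $w$ with $\ltt w$. Or we can \emph{play} $\tau$, obtaining one premise with $\ltt uw$ in place of $w$ for each response $u$ to $\tau$.

In \eqref{dt}, local contraction and dereliction put a copy of $G$ to the right of ${!}^cG$ whenever we need one. Play the enabled transitions until a mark other than $1$ appears or $h$ is reached. Then derelict ${!}^cG$ itself and pass. The final word is in $L_\term$ by Lemma~\ref{record}, so Lemma~\ref{grammar} completes the branch. The tree is well-founded because $n$ is terminating.

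In \eqref{dd}, apply the $\omega$-rule and consider the premise with $N$ copies of $G$. Play the enabled transitions, and pass with all remaining copies once a mark other than $1$ has appeared. If such a mark appears, the final word $w$ satisfies (W1) or (W2). Otherwise $\len(w)=N=|w|_\ltt$, and (W3) holds. Again Lemma~\ref{grammar} applies.

\smallskip
\emph{Non-derivability.} For \eqref{dt}, let $\rho$ be an infinite run on $n$ and put $\Pc=\{G\}$. For \eqref{dd}, let $\rho$ be a run on $n$ with fewer than $N$ steps and put $\Pc=\varnothing$. Take $S$ from Lemma~\ref{safe}. Consider statements
\begin{equation}\label{state}
D(v\lend),\,G^i,\,K_1\Vdash_\Pc r_1\qquad(v\in S),
\end{equation}
where $i=0$ in the first case and $|v|_\ltt+i=N$ in the second. If the image of our sequent is derivable in $\Lmax$, then Lemmas~\ref{canon} and~\ref{onevar} give a true statement of this form, with $v=\lx_1^n$. Choose a true statement \eqref{state} of least rank.

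Suppose $G$ is active. Apply Lemma~\ref{choicelemma} with $q=r_1$, $\Qc=\{G\}$ and $K=K_1$. By Lemma~\ref{safe}(1,2), every option of $G$ has an instance $D(u')$ with $v[u']\in S$ and $|u'|_\ltt=1$. This gives a true statement \eqref{state} of smaller rank, a contradiction.

So $K_1$ is active, and $D(v\lend),G^i,K_2\Vdash_\Pc r_2$. Apply Lemma~\ref{choicelemma} repeatedly, with $q=r_2$, $K=K_2$ and $\Qc$ the set of all $D_a$. Each application replaces an occurrence of some $D_a$ with a member of $\Uc_a$, which we label by $a$. Eventually $K_2$ is active. We then have $\Delta\Vdash_\Pc Y_0$, where $\Delta$ consists of the labelled clauses, the clauses $D_a$ not yet replaced, and $G^i$.

If the goal is a non-terminal, only a labelled clause can be active, and its arguments are again non-terminals. Induction on rank therefore shows that all members of $\Delta$ are labelled, and that their labels can be arranged into a word generated from $Y_0$. Hence $i=0$ and $v=[w]$ for some $w\in L_\mu$. This contradicts Lemma~\ref{safe}(3,4).
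\end{proof}

\section{Complexity aspects}\label{complexity}

The table compares the earlier non-commutative results with the minimal fragments treated above. In it, $c\in\Cc$ and $s\notin\Cc$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}\hline
\textbf{Connectives}&\textbf{Complexity}&\textbf{Reference}\\\hline
$\otimes,\oplus,\Z,\U,{}^*$&PSPACE-complete&\cite{Koz94,Koz02}\\
$\otimes,\bs,/,{}^*$&$\Pi^0_1$-complete&\cite{KuzL}\\
all, with $\Cc=\varnothing$&$\Pi^0_1$-complete&\cite{KS}\\
all, with $\Cc\neq\varnothing$&$\Pi^1_1$-complete&\cite{KS}\\\hline
$\bs,{}^*$ (one variable)&$\Pi^0_1$-complete&this article\\
$\otimes,\with,{}^*$&$\Pi^0_1$-complete&this article\\
$\otimes,{}^*,{!}^s$&$\Pi^0_1$-complete&this article\\
$\bs,{}^*,{!}^c$ (one variable)&$\Pi^1_1$-complete&this article\\
$\otimes,{}^*,{!}^c$&$\Pi^1_1$-complete&this article\\\hline
\end{tabular}
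\end{center}

\subsection{Upper bounds}

We use the following results.

\begin{Fact}[{\cite[Theorem 4.2 and Section 5]{KS}}]\label{ks}
The calculus $\eACT$ admits cut elimination. If $\Cc=\varnothing$, its set of derivable sequents is in $\Pi^0_1$.
\end{Fact}

\begin{Fact}[{\cite[Sections 3.3 and 5.3]{KS}}]\label{ind}
The least fixed point of a monotone arithmetical operator is in $\Pi^1_1$. If it is not hyperarithmetical, then the closure ordinal of the operator is $\omega_1^{\mathrm{CK}}$.
\end{Fact}

\begin{Lemm}\label{comm}
Fact~\ref{ks} also holds for the commutative version of $\eACT$.
\end{Lemm}

\begin{proof}
Add a label $o$ strictly below all the others, with $o\notin\mathcal W\cup\Cc$, and let every label allow permutation. Let $A^\circ$ be obtained from $A$ by prefixing ${!}^o$ to each subformula that does not begin with a modality.

All formulae in a translated antecedent may be permuted, and promotion to ${!}^o$ is always available. So each rule of the commutative calculus, including cut, translates into a derivable rule of $\eACT$ over the new signature. A non-modal left rule is followed by dereliction, and a non-modal right rule by promotion.

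Conversely, erasing ${!}^o$ from a cut-free derivation of $\Gamma^\circ\vdash A^\circ$ yields a cut-free commutative derivation of $\Gamma\vdash A$. The rules for ${!}^o$ become trivial or become permutations. Promotions to other labels remain valid, since no formula of their antecedents begins with ${!}^o$. Both claims now follow from Fact~\ref{ks}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

All calculi in the theorem lie between $\Lmin$ and $\Lmax$. Both of these are invariant under mirror reflection, so Proposition~\ref{divprop} applies to $/$ as well as to $\bs$.

\emph{Item 1.} Lemma~\ref{machines}, together with \eqref{pt} or \eqref{dt}, gives $\Pi^1_1$-hardness. The immediate derivability operator is monotone and arithmetical, because the premises of each rule application are listed computably from a finite description of it. So Fact~\ref{ind} gives the upper bound.

Now restrict the operator to $F$-sequents, with or without cut. Its least fixed point contains $\Lmin(F)$, by the subformula property, and is contained in $\Lmax(F)$. Hence it is $\Pi^1_1$-hard and not hyperarithmetical. By Fact~\ref{ind}, the closure ordinal is $\omega_1^{\mathrm{CK}}$.

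In the other two items, $F$ has no modality with contraction. By cut elimination we may discard all labels that do not occur in $F$, and so assume $\Cc=\varnothing$. This also shows that local and non-local contraction give the same set $\Lo(F)$.

\emph{Item 2.} Here formulae are regular expressions. A sequent is derivable if and only if the language of its antecedent is included in that of its succedent; in the commutative case one compares Parikh images. Necessity is soundness in the algebra of subsets of the free (commutative) monoid. For sufficiency, the left rules reduce the antecedent to the words of its language, and the right rules derive the succedent from each word, after a permutation in the commutative case. Inclusion is decidable for regular languages. It is also decidable for their Parikh images, which are effectively semilinear~\cite{GS}.

\emph{Item 3.} The upper bound follows from Fact~\ref{ks} and Lemma~\ref{comm}. If $F$ contains a division, the lower bound follows from Lemma~\ref{machines} and \eqref{dd}. Otherwise $F$ contains $\otimes$ and either $\with$ or a modality, and we use \eqref{pd}.

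Finally, the sequents of Proposition~\ref{divprop} contain only the variable $p$. \qed

\subsection{Kleene lattices}

A \emph{Kleene algebra}~\cite{Koz94} is an idempotent semiring, with sum $\oplus$, equipped with an operation ${}^*$ such that $\U\oplus aa^*\leqslant a^*$ and $\U\oplus a^*a\leqslant a^*$, while $ab\leqslant b$ implies $a^*b\leqslant b$ and $ba\leqslant b$ implies $ba^*\leqslant b$. It is \emph{$*$-continuous} if $ab^*c=\sup_n ab^nc$ for all $a,b,c$. A \emph{Kleene lattice} also has a meet $\with$ for the order $\leqslant$. Kozen's completeness theorem~\cite{Koz94} states that an inclusion between the languages of two regular expressions holds, as an inequality, in every Kleene algebra.

\begin{Th}
Every class of Kleene lattices that includes all commutative $*$-continuous ones has an undecidable equational theory. The theory is $\Sigma^0_1$-complete for the class of all Kleene lattices and for that of all commutative ones. It is $\Pi^0_1$-complete for the $*$-continuous members of either class.
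\end{Th}

\begin{proof}
For $F=\{\otimes,\oplus,\with,\Z,\U,{}^*\}$, the cut-free rules are sound in (commutative) $*$-continuous Kleene lattices, and the Lindenbaum--Tarski algebra of $\Lo(F)$ is such a lattice. So the last claim is a case of Theorem~\ref{main}.

Let $\mathcal A,\mathcal B$ be an effectively inseparable pair of computably enumerable sets. Take a machine without operations $\any_j$ that halts on inputs in $\mathcal B$, and on inputs in $\mathcal A$ reaches a state $\ell$ whose only transition is $\lambda=(\ell,\inc_1,\ell)$. Read \eqref{pd}, with $\Box A=A\with\ld$, as an inequality. If $n\in\mathcal B$, it fails in the algebra of closed sets from Proposition~\ref{prodprop}, which is a commutative $*$-continuous Kleene lattice. We show that if $n\in\mathcal A$, it holds in every Kleene lattice.

Let $N$ be the number of steps other than decrements made before $\ell$ is first reached. In every Kleene lattice,
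\[
H^*=\bigoplus_{i<N}H^i\ \oplus\ H^NH^*,\qquad\Box B_\tau\leqslant B_\tau=B'_\tau\oplus B''_\tau,
\]
where $B'_\tau$ and $B''_\tau$ result from replacing the factor $\lgg_\tau^*$ by $\lgg_\tau$ and by $\U\oplus\lgg_\tau\lgg_\tau\lgg_\tau^*$, respectively. Treat each summand of $H^*$ by the strategy of Proposition~\ref{prodprop}, splitting each move into these two cases. For the last summand, play until $\ell$ is reached and leave the factor $H^*$ untouched.

This procedure is finite. All the inequalities it leaves, except one, have the form $E\leqslant R_\dv$, where $E$ is a regular expression over letters and slots whose language lies in $L''_\dv$. These hold by Kozen's theorem, with slots treated as variables. The exception is
\[
u\,H^*\lend\leqslant R_\dv,
\]
where $u\lend$ is the board reached in state $\ell$, with all marks $1$ and no free cell.

Let $H'$ and $H''$ be $H$ with the slot of $\lambda$ replaced by $B'_\lambda$ and by $B''_\lambda$. Put $V=(H')^*(\U\oplus H''H^*)$. Since $H\leqslant H'\oplus H''$, we have $VH\leqslant V$. Together with $\U\leqslant V$, this gives $H^*\leqslant V$. Every word of the regular expression $uV\lend$ lies in $L''_\dv$: either all its cells are used and all marks are $1$, or Lemma~\ref{record} applies to the step marked by $H''$. So $uV\lend\leqslant R_\dv$ by Kozen's theorem, as required.

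Thus, for any class as in the theorem, the set of $n$ for which \eqref{pd} is valid includes $\mathcal A$ and is disjoint from $\mathcal B$. This set is therefore undecidable. For all Kleene lattices, or all commutative ones, the equational theory is computably enumerable, since the class is finitely axiomatised. A computably enumerable set separating an effectively inseparable pair is creative, and hence $\Sigma^0_1$-complete~\cite{Rog}.
\end{proof}

\section{Conclusion and future work}

We have classified the fragments of $\eACT$ that contain Kleene star and a Lambek connective. Within this family, contraction alone decides whether a fragment is $\Pi^1_1$-complete, and the decidable fragments are exactly those of Kleene algebra. Neither commutativity nor the form of contraction affects the answer.

The classification does not cover fragments containing none of $\otimes,\bs,/$. We do not know whether the fragment of all the remaining connectives is decidable. Nor have we determined the least number of variables needed in Section~\ref{product}, or the exact closure ordinals of the individual $\Pi^0_1$-complete fragments. Finally, it would be interesting to know which sets of connectives retain the $\Sigma^0_{\omega^\omega}$-hardness of~\cite{KPS} when stars are forbidden under modalities.

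\end{document}
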